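\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\veps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\err}{err}

\title{A nearly optimal lower bound for distances\\ between realizations of order types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bukh and Jeffs showed that any two $n$-tuples in general position in $\R^d$ are joined by a motion during which the average simplex changes orientation at most $d/2$ times. They asked whether $d/2$ can be lowered, perhaps to a constant. We prove that it is optimal up to a factor of $d^{o(1)}$.
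\end{abstract}

\paragraph{Order types.}
The \emph{order type} of an $n$-tuple of points in $\R^d$ lists the orientations of the $\binom{n}{d+1}$ simplices that it spans. The tuple is in \emph{general position} if none of these simplices is degenerate. The tuples in general position form the chambers of an arrangement of determinantal hypersurfaces. Mn\"ev's universality theorem \cite{mnev} shows how complicated a single chamber can be. This paper is about how far apart two chambers can be.

\paragraph{Distance.}
Following Bukh and Jeffs \cite{bj}, a \emph{motion} is a continuous path of $n$-tuples that leaves general position finitely many times, each time through exactly one degenerate simplex. The \emph{cost} of the motion is the number of these times, and $\dist(P,P')$ is the least cost of a motion from $P$ to $P'$. Bukh and Jeffs proved for $d\geq2$ that
\[
\dist(P,P')\leq \frac d2\binom{n}{d+1}.
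\]
A tuple and its mirror image are at distance at least $\binom n{d+1}$, which settles the planar case. They asked whether the factor $d/2$ can be improved, and in particular whether an absolute constant suffices.

There is a good reason to expect an improvement. Two orientation changes of a simplex can cancel, as when two real roots of a polynomial collide and become complex. For two independent Gaussian tuples, the count of real eigenvalues by Edelman, Kostlan and Shub \cite{eks} shows that the linear motion has expected cost $O(\sqrt d)\binom n{d+1}$.

\paragraph{Our result.}
We show that in the worst case no power of $d$ can be saved.

\begin{theorem}\label{thm:main}
For every $\veps>0$ there is a $d_0$ such that, for all $d\geq d_0$ and all $n\geq d^{1+\veps}$, there are $n$-tuples $P,P'$ in general position in $\R^d$ with
\[
\dist(P,P')\geq d^{1-\veps}\binom n{d+1}.
\]
The tuple $P'$ can be taken on the moment curve.
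\end{theorem}

So the best factor in the Bukh--Jeffs bound is $d^{1-o(1)}$. We do not know whether it is $\Theta(d)$, or whether the theorem holds with $P$ and $P'$ of the same order type.

We are not aware of an earlier published lower bound exceeding $\binom n{d+1}$. The combinatorial counterpart of a motion is a sequence of mutations of oriented matroids. Mutations connect the realizable uniform oriented matroids \cite{rs} but not all uniform ones \cite{gk}, and mutation distance is NP-hard to compute \cite{marc}.

\paragraph{Idea of the proof.}
Regard the points of $P$ as linear forms in $d+1$ variables. We make them sparse, with many small linear relations that render $P$ projectively rigid. A random simplex contains many \emph{tests}. These are small subsets that miss being singular by a tiny amount $\lambda$ of random sign. When the motion has damaged the tested relation by about $|\lambda|$, the simplex changes orientation with constant probability. The values $|\lambda|$ are spread over so many scales that no two tests go off together. The motion cannot equalize them in advance, since they are themselves pinned down by the tested relations. After a test goes off we contract the points near it. What remains is again rigid, and the argument can be repeated $d^{1-\veps}$ times.

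The rigidity uses von Staudt constructions, as in \cite{mnev}, and the repeated squaring of Goodman, Pollack and Sturmfels \cite{gps}. We also borrow the distance argument for expander codes \cite{ss} and the polynomial argument for line percolation \cite{bbln}. Robust versions of algebraic universality have recently been developed for hardness of approximation \cite{stade,dhkmv}; we do not use those results.

\section*{Proof of Theorem~\ref{thm:main}}

\paragraph{Parameters.}
Choose a large integer $c=c(\veps)$, and put $s=20c$, $q=3s$ and $\delta=10^{-5}c^{-2}$. Next choose a large multiple $\Delta_0$ of $1000$, put $\Delta=\Delta_0^c$, and then choose a large integer $M$. All these are constants, while $r=d+1$ tends to infinity. Let $L$ be the largest integer for which $m=L^c$ satisfies $m(q+0.501\Delta)\leq r$. Put
\[
t=2^{-2^L},\qquad D=L^s=m^{20},\qquad \tau=t^{10D},\qquad \eta=t^{8D}.
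\]
The letter $K$ denotes a quantity of the form $\exp(m^{O(1)})$, which may change from line to line. Thus $K=t^{-o(1)}$. The nonzero singular values of an integer matrix with bounded entries and size $m^{O(1)}$ are at least $1/K$; we refer to this as \emph{integrality}. In $L^{O(1)}$ the exponent is always absolute.

\paragraph{Cells and variables.}
By Friedman's theorem \cite{friedman}, there is a simple $\Delta_0$-regular graph $H$ on $[L]$ whose nontrivial eigenvalues have modulus at most $3\sqrt{\Delta_0}$. The elements of $[L]^c$ are \emph{cells}. A \emph{line} is a set of $L$ cells that differ in one coordinate, and two cells on a line are \emph{adjacent}. The \emph{route} from one cell to another changes the coordinates one at a time, in order.

Join cells $g,h$ by a \emph{wire} if $g_ih_i\in E(H)$ for all $i$. Orient each wire, so that it has a route. The wires form a $\Delta$-regular graph. By the expander mixing lemma,
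\begin{equation}\label{eq:mix}
\text{a set $U$ of cells spans at most }\tfrac12\bigl(|U|/m+0.01\bigr)\Delta|U|\text{ wires.}
\end{equation}

The coordinates of $\R^r$ are called \emph{variables}. Each wire is a variable. Each cell owns $q$ \emph{private} variables and $\Delta/1000$ \emph{drains}. The remaining $o(m)$ variables belong to no cell. The \emph{external} variables of a cell are its wires and drains; together with its private variables they form its \emph{window}. A cell \emph{sees} its window, the private variables of the adjacent cells, and the $O(1)$ wires whose routes pass through it. A vector \emph{touches} the variables in its support.

\paragraph{Types.}
Let $\Gamma$ consist of $0$, the numbers $\pm2^{-2^i}$ with $0\leq i\leq L$, and the numbers $\pm t^{jL^i}$ with $0\leq j<L$ and $0\leq i\leq s$. Note that $|\Gamma|=O(L)$ and $\tau\in\Gamma$. In a suitable order, each element other than $0,\pm1,\frac12$ is a product of two earlier ones. Each cell has the following \emph{types} of vectors, where $v,y$ range over its private variables.
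\begin{itemize}
\item \emph{Ordinary} types $e_v+z$, where $z$ is supported on the external variables and has entries in $\{0,\dots,M-1\}$. We call $e_v$ the private part and $z$ the external part.
\item \emph{Special} types $e_v-\gamma e_w$ (\emph{binomials}) and $e_v-\gamma e_w-e_y$, where $v,w,y$ are distinct and the cell sees $w$. Here $\gamma\in\Gamma$ if $w$ is in the window, and $\gamma=1$ otherwise.
\end{itemize}
Give mass $L^2$ to each ordinary type and mass $L$ to each special type. The special types carry a small constant fraction of the mass, which tends to $0$ as $M$ grows. Add one \emph{spare} type, which belongs to no cell and carries a $(0.0005+o(1))\Delta m/r$ fraction of the total mass $n_0$. Then $n_0=O(mL^2)\leq d^{1+\veps}$.

\paragraph{The two tuples.}
Assign types to $n$ points independently, in proportion to the masses. Order the points by cell, and within a cell by index. Placing them on the moment curve in this order gives $P'$.

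Fix two private variables $v_g,v_g'$ in each cell $g$. Call a set of $n_0$ points \emph{typical} if the number of its points of each type is within a factor $1\pm L^{-1/3}$ of the mass, and if in each cell its ordinary points with private parts $e_{v_g}$ and $e_{v_g'}$ alternate at least $2\Delta$ times. By Chernoff's bound, we may fix the assignment so that at least half of the $n_0$-sets are typical.

For a point $x$ in a cell, let $a_x$ be the vector of its type, and let $b_x$ be a generic vector supported on the set of all drains. For a spare point, let $a_x$ be generic on the drains and $b_x$ generic on the other variables. Take a sufficiently small $\nu>0$, and let $\tilde a_x$ be a much smaller generic perturbation of $a_x+\nu b_x$. Let $\ell$ be a generic linear functional with positive coefficients. The points $\tilde a_x/\ell(\tilde a_x)$ of the affine space $\{\ell=1\}\cong\R^d$ form $P$.

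\begin{prop}\label{prop:main}
Fix a motion from $P$ to $P'$ and a typical set $\Omega$. The expected number of orientation changes of a uniformly random $r$-subset $S$ of $\Omega$ is at least $m/L^{O(1)}$.
\end{prop}

Averaging over $\Omega$ gives $\dist(P,P')\geq m^{1-O(1/c)}\binom nr$. Since $m=\Theta(d)$, Theorem~\ref{thm:main} follows.

\section*{Proof of Proposition~\ref{prop:main}}

From now on all points belong to $\Omega$. We call the points of $S$ \emph{sampled}.

\paragraph{Live cells.}
As the motion proceeds we shall delete cells; the others are \emph{live}. A set $X$ of live cells is \emph{closed} if neither of the following rules applies to it. When applying the rules we give priority to (D1).
\begin{enumerate}
\item[(D1)] If a line has at least $\delta L$ deleted cells, delete its live cells.
\item[(D2)] If a cell has at least $2\delta\Delta_0$ deleted $H$-neighbors on some line, delete it.
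\end{enumerate}

The set $I$ of \emph{inner} variables consists of the private variables of the cells of $X$ and the wires whose routes lie in $X$. Each pair $(g,w)$, where $g\in X$ and $w\notin I$ is external to $g$, is a separate \emph{boundary} variable; these form the set $\partial$. Let $\Omega_X$ be the set of points in cells of $X$ that touch only inner variables and their own window. Their vectors are the rows of an $\Omega_X\times(I\cup\partial)$ matrix $A=[A_I\mid A_\partial]$. The ordinary rows alone have full column rank, so the singular values of $A$ are at least $1/K$. A \emph{check} of $X$ is a vector $u\in\R^{\Omega_X}$ with $u^TA=0$. A check of a subset of $X$ is also a check of $X$.

\begin{lemma}\label{lem:prune}
\textup{(a)} Let $X$ be closed and nonempty. Then $|X|\geq(1-c\delta)m$, each cell of $X$ has at most $0.01\Delta$ boundary variables, and cycles of length at most $4$ generate the cycle space of the adjacency graph on $X$.

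\textup{(b)} If all the cells get deleted, then at least $\delta^cm/2$ of them are deleted for reasons other than \textup{(D1)} and \textup{(D2)}.
\end{lemma}
\begin{proof}
(a) The route from a cell of $X$ to a random target leaves $X$ with probability at most $c\delta$. So $|X|\geq(1-c\delta)m$ and $X$ has diameter at most $2c$. The cycle space is therefore generated by cycles of length at most $4c+1$. For such a cycle, some target is reached from all its cells by routes inside $X$. Following these routes simultaneously contracts the cycle through closed walks of length at most $4$. The route of a wire, read from one of its ends, changes the coordinates along $H$ in increasing or decreasing order. By (D2), at most $4c\delta\Delta$ wires at a cell of $X$ are not inner.

(b) By the eigenvalue bound, at most $9L/(\delta\Delta_0)$ vertices of $H$ have $2\delta\Delta_0$ or more neighbors in a given set of size less than $\delta L$. Apply this on each line at the last moment when (D2) is used along it. It follows that (D2) deletes at most $9cm/(\delta\Delta_0)\leq\delta^cm/2$ cells in total. Suppose that fewer than $(\delta L)^c$ cells are deleted other than by (D1). Then they lie in the zero set of a nonzero polynomial of degree less than $\delta L$ in each variable. By induction this polynomial also vanishes on the cells deleted by (D1). So it vanishes on $[L]^c$, which is impossible.
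\end{proof}

\paragraph{Relations and probes.}
A \emph{relation} is a check $u_0$ with at most four nonzero entries, all of modulus at most $1$, with the following property. One entry equals $1$ and sits at a binomial $x_0$, and the remaining points, restricted to suitable private variables, form a square matrix of determinant $\pm1$.

Choose private variables $y,y_1$ in the cell of $x_0$ that the relation does not touch. Choose points $x_*,x_1,x_2$ of that cell with vectors $a_{x_0}-e_y$, $e_y-\tau e_{y_1}$ and $e_{y_1}$. The two checks
\[
u_1=1_{x_0}-1_{x_*}-1_{x_1}-\tau1_{x_2}\qquad\text{and}\qquad u_2=u_1-u_0
\]
are \emph{probes}. For a probe $u$, let $Q$ be its support without $x_2$, so that
\begin{equation}\label{eq:probe}
\sum_{x\in Q}u_xa_x=\tau e_{y_1}.
\end{equation}
Fix a set $J\not\ni y_1$ of private variables on which $Q\setminus\{x_*\}$ has determinant $\pm1$. For a private variable or wire $w\notin J\cup\{y_1\}$, let $\xi_{u,w}$ be the vector in $e_w+\R^J$ that is orthogonal to $a_x$ for all $x\in Q$.

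The next lemma says that the probes make the live part infinitesimally rigid.

\begin{lemma}\label{lem:rigid}
Let $X$ be closed and nonempty.

\textup{(a)} Every check $u$ of $X$ is a combination of probes of $X$ with coefficients $O(K|u|)$.

\textup{(b)} Let $f$ be an $\Omega_X\times I$ matrix with $|u^Tf\xi_{u,w}|\leq\zeta$ for all probes $u$ of $X$ and all $w\in I\setminus(J\cup\{y_1\})$. Then $f=AG+\diag(\mu)A_I+O(K\zeta)$ for some matrix $G$ and some vector $\mu$ with $|\mu|\leq K(\|f\|+\zeta)$.
\end{lemma}
\begin{proof}
We prove (b), with all equalities and memberships understood up to $O(K\zeta)$. Write $f_x$ and $\bar a_x$ for the rows of $f$ and $A_I$. By hypothesis, for each probe $\sum u_xf_x$ lies in the span of $e_{y_1}$ and the $\bar a_x$ with $x\in Q$. Write a relation as $u_0=u_1-u_2$ for two disjoint choices of $\{y,y_1\}$. Comparing the two shows that
\begin{equation}\label{eq:holds}
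\sum_x(u_0)_xf_x\in\operatorname{span}\{\bar a_x:(u_0)_x\neq0\}.
\end{equation}
This is unaffected by subtracting $AG$ from $f$. Call $x$ \emph{settled} if $f_x\in\R\bar a_x$. We must choose $G$ so as to settle every point. If a binomial is settled, then by \eqref{eq:holds} so are all points with the same row of $A$.

Our main tool is the \emph{meet}. Suppose that $x$ has coefficient $\pm1$ in two relations whose other points are settled, and that the two spans in \eqref{eq:holds} intersect in $\R\bar a_x$. Then $x$ is settled. In every use below, the transversality is witnessed by a minor on private variables that is bounded away from zero. So each meet loses a constant factor, and all of them together lose a factor $K$.

\emph{Private variables.} Subtract a suitable $AG$ so that $f$ vanishes on one point of each type $e_v$. Let $v,v'$ be private variables of equal or adjacent live cells. By \eqref{eq:holds}, the value of $f$ at $e_v-e_{v'}$ is supported on $\{v,v'\}$. Let $\kappa(v,v')$ be the sum of its two entries. Again by \eqref{eq:holds}, $\kappa$ is well defined, is antisymmetric, and sums to zero along triangles and $4$-cycles. By Lemma~\ref{lem:prune}(a) and integrality, $\kappa(v,v')=\phi(v)-\phi(v')$ for some $\phi$. A further subtraction with $G=\diag(\phi)$ settles all the $e_v$ and all the $e_v-e_{v'}$.

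\emph{Other variables.} Let $w$ be an inner wire or a boundary variable, and let $v,v'$ be private variables of a cell to which $w$ is external. Choose the row $w$ of $G$ so as to settle $e_v-e_w$. By \eqref{eq:holds}, the value of $f$ at $e_{v'}-e_w$ then lies in the span of the rows $\bar a$ of these two binomials. We may still add a multiple of the first row to the row $w$ of $G$, and so we can settle both. Now use the identity
\[
e_y-e_w=(e_y-e_v)+(e_v-e_w)
\]
with two choices of $v$. It settles $e_y-e_w$ by a meet, first for $y$ in the same cell and then, if $w$ is inner, cell by cell along its route.

\emph{The remaining points.} Let $v,v',y$ be distinct private variables of one cell. The following identities, in order, give meets for their left-hand sides:
\begin{align*}
e_v-e_{v'}-e_y&=(e_v-e_{v'})-e_y=(e_v-e_y)-e_{v'},\\
e_{v'}+e_y&=(e_{v'})+(e_y)=e_v-(e_v-e_{v'}-e_y),\\
e_y-\tfrac12e_v&=(e_y)-\tfrac12(e_v)=-\tfrac12(e_v-e_{v'}-e_y)-\tfrac12(e_{v'}-e_y),\\
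e_v-\gamma\gamma'e_w&=(e_v-\gamma e_y)+\gamma(e_y-\gamma'e_w),\\
e_v-\gamma e_w-e_y&=(e_v-\gamma e_w)-e_y=(e_{v'}-\gamma e_w)+(e_v-e_{v'}-e_y),\\
e_v+z&=(e_{v'}+z-e_w)+(e_y+e_w)+(e_v-e_{v'}-e_y).
\end{align*}
Use the fourth line with two choices of $y$: first for private $w$, by induction along $\Gamma$, and then for external $w$ with $\gamma'=1$. Use the last line with $z_w>0$ and two disjoint choices of $\{v',y\}$, by induction on the sum of the entries of $z$. This proves (b).

The types $e_v$, together with one type $e_v-e_w$ for each other variable $w$, form a basis. The identities above express every other point through earlier points by a relation. Eliminating in reverse order, and writing each relation as a difference of two probes, gives (a).
\end{proof}

\paragraph{Tests.}
A \emph{chain} is a sequence $\gamma_i=\pm t^{j_iL^{i-1}}$, $1\leq i\leq s$, with $0\leq j_i<L$. Its \emph{threshold} is $\lambda=\tau\gamma_1\dotsm\gamma_s=\pm\tau t^j$. We call $j\in\{0,\dots,D-1\}$ its \emph{exponent}. There are two kinds of \emph{sensors}, each built from a chain.
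\begin{itemize}
\item A \emph{row sensor} for a probe $u$ uses further private variables $y_2,\dots,y_{s+1}$ in the cell of $y_1$. It consists of $Q$ and points of types $e_{y_i}-\gamma_ie_{y_{i+1}}$. It \emph{reserves} $J$ and $y_1,\dots,y_s$. Its \emph{outlet} is $y_{s+1}$.
\item A \emph{column sensor} for a private variable or wire $w$ uses private variables $y_1',\dots,y_{s+1}'$ of a cell whose window contains $w$. It consists of points of types $e_{y_1'}-\tau e_w$ and $e_{y_{i+1}'}-\gamma_ie_{y_i'}$. It reserves $w,y_1',\dots,y_s'$. Its outlet is $y_{s+1}'$.
\end{itemize}
The \emph{hosts} of $w$ are the cells whose windows contain it. The hosts of a probe are the cells of its points and, for each variable that a point touches outside its own window, one fixed cell whose window contains that variable.

A \emph{shape} is a probe $u$, or a variable $w$, or a pair $(u,w)$ with $w\notin J\cup\{y_1\}$ whose hosts overlap. A shape has at most $10$ hosts. For each shape we fix the further private variables, distinct from each other, from $w$, and from the variables touched by the probe. A \emph{test} of this shape consists of the corresponding one or two sensors. The \emph{vector} of its column sensor is $\xi=\xi_{u,w}$ for a pair, and $\xi=e_w$ otherwise. If the hosts of $u$ and $w$ are disjoint, then $Q$ does not touch $w$, and so $\xi_{u,w}=e_w$. Since $O(L^2)$ points of cells touch any one variable, each cell hosts $L^{O(1)}$ shapes.

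A set $R$ of ordinary points of a cell is \emph{regular}, for a given set of reserved variables, if $0.49\Delta\leq|R|\leq0.51\Delta$, it touches no reserved variable, and its matrix has these two properties.
\begin{enumerate}
\item[(R1)] Any $|R|$ unreserved external columns are independent.
\item[(R2)] The unreserved private columns, together with any $0.48\Delta$ unreserved external columns, are independent.
\end{enumerate}
Once every unreserved private variable occurs, these properties say that boundedly many nonzero polynomials in the external parts do not vanish. So they hold with probability $1-O_\Delta(1/M)$.

Independently of $S$, give each cell a random \emph{label}. With probability $\delta^c/10^5$ it is a uniformly random shape hosted by that cell, and otherwise it is blank. An \emph{outcome} consists of $S$ and the labels. A cell is \emph{balanced} if its number of sampled points is within $\delta\Delta$ of $q+0.5005\Delta$, which is the mean up to $o(1)$. It is \emph{plain} if it is balanced and blank, and its sample is regular with nothing reserved. A test is \emph{present} if each of its hosts is balanced, is labeled by its shape, and has a sample consisting of the points of the test in that cell and a set that is regular for the reserved variables. Present tests have disjoint hosts, and none of them touches the reserved variables or outlets of another.

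Condition on the outcome outside the hosts of a shape, and on balanced sample sizes in the hosts. Then
\begin{equation}\label{eq:p}
\Pr[\text{a test of this shape is present}]\geq p,\qquad\text{where }p=L^{-O(1)}.
\end{equation}
Indeed, we need at most $10$ specified labels and at most $6$ specified points. Everything else has constant probability, because the $2L$ types allowed at each link of a chain carry a constant fraction of the mass of their cell.

A shape or test is \emph{available} for $X$ if its probe, if any, is a check of $X$ and its variable $w$, if any, is inner. This implies that its hosts are live and that its points lie in $\Omega_X$. We add a third deletion rule.
\begin{enumerate}
\item[(D3)] If a present test is not available, delete its hosts.
\end{enumerate}
A nonempty closed set $X$ is \emph{clean} if it is a union of plain cells and host sets of available present tests. We call these tests live.

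\paragraph{Networks.}
Let $X$ be clean, and let $U\subseteq X$ contain all or none of the hosts of each live test. A \emph{network} on $U$ is a submatrix $F$ of $A$ of the following form. Its rows are the regular sets in the cells of $U$. Its columns are $\partial$ and a set $I'$, obtained from $I$ by removing the variables reserved by the tests in $U$ and some of their outlets. We call the removed outlets \emph{grounded}. For a subspace $B\subseteq\R^\partial$, let $F_B$ be the restriction of $F$ to $\R^{I'}\oplus B$, written in an orthonormal basis. We shall have no control over $B$.

\begin{lemma}\label{lem:net}
\textup{(a)} The rows of $F$ in any $0.4m$ or fewer cells are independent on $I'$.

\textup{(b)} Let $\xi\neq0$ and $F\xi=0$, and suppose that $\xi$ vanishes on the windows of the cells of $X\setminus U$. Then $\xi$ is nonzero on the external variables of more than $0.4m$ cells.

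\textup{(c)} Let $U=X$, with at most $0.01m$ cells that are not plain. Fix $B$ so that $F_B$ is square. Resample the external parts in the plain cells, conditionally on regularity. Then $|\det F_B|\geq1/K$ with probability at least $0.99$.
\end{lemma}
\begin{proof}
(a) By (R1), a nontrivial combination of the rows of one cell is nonzero on at least $0.47\Delta$ inner wires. In a dependence, the other ends of these wires must also take part. This contradicts \eqref{eq:mix}.

(b) Call a cell \emph{active} if $\xi$ is nonzero on its window. By (R2), $\xi$ is nonzero on at least $0.47\Delta$ inner wires at every active cell. Now use \eqref{eq:mix}.

(c) Without the conditioning, the rows may be drawn independently, and each external coordinate takes any given value with probability at most $2/M$ given the other coordinates. In each cell the conditioning multiplies probabilities by at most $2$.

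We first show that, with probability $1-o(1)$, every nonzero kernel vector of $F$ has more than $0.7m$ active cells. Fix a candidate active set $V$ with $0.4m\leq|V|\leq0.7m$. By \eqref{eq:mix}, the kernel vector is confined to $0.37\Delta|V|$ coordinates. The plain cells of $V$ supply at least $0.47\Delta|V|$ rows; expose them one at a time. At least $0.04\Delta m$ of them must annihilate the current solution space, although that space contains a vector that is nonzero on the external variables of their cell. The union bound gives probability at most $2^m2^m2^{\Delta m}(2/M)^{0.04\Delta m}=o(1)$.

Let $K_1=\exp(m^{O(1)})$ be large, and put $\beta=1/(10K_1^2)$. For a row $x$ in a plain cell, project row $x$ of the matrix $[F_B\mid\beta\,\mathrm{Id}]$ onto the orthogonal complement of the other rows. The result is an affine function $h_x(z)$ of the external part $z$ of $x$. Call $x$ \emph{short} if $|h_x(z)|<\frac12\max_w|\partial h_x/\partial z_w|$. Every line in the maximizing direction contains at most one integer point with this property. So the expected number of short rows is at most $4\Delta m/M$.

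Suppose that the event of the previous step holds and that $F_B$ has a singular value at most $\beta$. Let $\psi$ and $\xi$ be its left and right unit singular vectors. By (a) and integrality, $\psi$ has an entry of modulus at least $1/K_1$ in more than $0.4m$ cells. Likewise $\xi$ has such an external entry in more than $0.7m$ cells. So at least $0.09m$ plain cells have both, say $\psi_x$ and $\xi_w$. The combination $\psi$ shows that $|h_x|\leq2\beta K_1$. The vector $(\xi,-F_B\xi/\beta)$ has norm at most $2$ and is orthogonal to all the rows, and so $|\partial h_x/\partial z_w|\geq1/(2K_1)$. Hence $x$ is short. By Markov's inequality this situation has probability at most $50\Delta/M$. Otherwise $|\det F_B|\geq\beta^r$.
\end{proof}

\paragraph{Errors.}
A \emph{state} consists of a clean set $X$, a time, and nonzero weights $\sigma_x$. Let $p_x$ be the positions of the points at that time, and define
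\[
C=\bigl\{(\sigma_x\phi(p_x))_{x\in\Omega_X}:\ \phi\text{ is an affine function vanishing on }S\setminus\Omega_X\bigr\}.
\]
At most one simplex is degenerate at any time. So $C$ has dimension $\rho=|S\cap\Omega_X|$ and depends continuously on time. Up to the weights and a common factor, its Pl\"ucker coordinates are the determinants of the simplices obtained by completing $S\setminus\Omega_X$ inside $\Omega_X$.

Let $\Pi$ be the orthogonal projection onto $C$. For a check $u$ and a vector $\xi\in\R^I$ put
\[
\err(u)=|\Pi u|,\qquad\err(\xi)=|(1-\Pi)A_I\xi|,\qquad\err(u,\xi)=|u^T\Pi A_I\xi|.
\]
The state is \emph{$\alpha$-exact} if these are always at most $\alpha|u|$, $\alpha|\xi|$ and $\alpha^2|u||\xi|$, respectively. All errors vanish precisely when $\operatorname{im}A_I\subseteq C\subseteq\operatorname{im}A$.

A \emph{monitor} is one of the conditions
\[
\err(u)<\tau/t,\qquad\err(e_w)<\tau/t,\qquad\err(u,\xi_{u,w})<\tau^2/t,
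\]
where $u$ is a probe of $X$ and $w\in I$. It corresponds to one available shape, or to two available shapes with disjoint hosts.

A \emph{signal} is a live row sensor, a live column sensor, or a pair consisting of one of each. Its \emph{strength} is $\err(u)/|\lambda|$, $\err(\xi)/|\lambda'|$ or $\err(u,\xi)/|\lambda\lambda'|$, respectively, where $\lambda,\lambda'$ are the thresholds. If a monitor fails and tests of its shapes are present, then some signal has strength at least $1/t$.

A cell is \emph{bad} if it is not plain, or if a sampled point of another cell touches its private variables. By Chebyshev's inequality for the sample sizes, and by the choice of $\Delta$ and $M$, the expected fraction of bad cells is at most $\delta^c/10^4$. An outcome is \emph{usable} if it has at most $\delta^cm/500$ bad cells and at least $\Delta m/3000$ sampled spare points. It is \emph{favorable} if moreover it has at most $\delta^cm/1000$ bad cells. Favorable outcomes have probability at least $1/2$.

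The \emph{initial state} of a usable outcome has time $0$ and weights $\sigma_x=\ell(\tilde a_x)$. To obtain $X$, delete the cells that are neither plain nor hosts of present tests, delete the owners of the private variables touched by their sampled points, and apply (D1)--(D3). By Lemma~\ref{lem:prune}(b), $X$ is nonempty.

\begin{lemma}\label{lem:start}
If the perturbations defining $P$ are small enough, then the initial state is $\eta^3$-exact.
\end{lemma}
\begin{proof}
There are finitely many choices of $\Omega$ and of the outcome. By continuity, it suffices to show that the errors for the vectors $a_x+\nu b_x$ tend to $0$ with $\nu$, and that for these vectors the set $T=S\setminus\Omega_X$ is independent and $C$ has dimension $\rho$. Since live cells are balanced, $|T|<0.0006\Delta m$, which is less than the number of live drains.

Let $w\in I$. We look for a vector $e_w+\xi$ orthogonal to $T$, with $\xi$ supported on the live drains. A non-spare point of $T$ imposes $b_x\cdot\xi=0$, and a spare point imposes $a_x\cdot\xi=O(\nu)$. These equations are independent by genericity. So $T$ is independent, we may take $\xi=O(\nu)$, and $\err(e_w)\to0$.

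Now let $\xi\in\R^r$ be any vector orthogonal to $T$. There are more sampled spare points than variables outside the live windows. Their equations determine the entries of $\xi$ outside the live windows from the other entries, and on the drains they do so with coefficients bounded as $\nu\to0$. The other entries are determined by the values $a_x\cdot\xi$ with $x\in\Omega_X$. So the terms $\nu b_x\cdot\xi$ are negligible on $\Omega_X$. Hence $\dim C=\rho$ and $\err(u)\to0$ for every check $u$.
\end{proof}

\begin{lemma}\label{lem:rescale}
Suppose that a state is $\eta$-exact and that all monitors hold. Multiplying the weights by suitable factors $1+O(K\eta^2)$ makes it $(K\tau/t)$-exact. This changes every strength by $O(Kt^{2D})$. The factors depend only on $X$ and $C$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rigid}(a), the errors $\err(u)$ and $\err(\xi)$ are already small enough. Let $f$ be obtained by projecting the columns of $\Pi A_I$ onto the space of checks, so that $\|f\|\leq K\eta^2$. Lemma~\ref{lem:rigid}(b) with $\zeta=\tau^2/t$ gives $\mu=O(K\eta^2)$. Multiply $\sigma_x$ by $1-\mu_x$. The new projection is
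\[
\Pi'=\Pi-(1-\Pi)\diag(\mu)\Pi-\Pi\diag(\mu)(1-\Pi)+O(K\eta^4).
\]
For unit $u$ and $\xi$ it follows that
\[
u^T\Pi'A_I\xi=u^T\Pi A_I\xi-u^T\diag(\mu)A_I\xi+O(K\eta^3)=O(K\tau^2/t).
\]
If $u$ and $\xi$ belong to live sensors, then $u$ and $A_I\xi$ have disjoint supports. So $\err(u,\xi)$ changes by $O(K\eta^3)$, whereas $\err(u)$ and $\err(\xi)$ change by $O(K\eta^2)$. All thresholds have modulus at least $t^{11D}$.
\end{proof}

\paragraph{Leading terms.}
Fix an $\eta$-exact state. We choose a basis matrix $Z=[\Pi A_I\mid Y]$ of $C$ as follows. Start with an orthonormal basis of $C\cap(\operatorname{im}A_I)^\perp$. Its vectors are within $\eta$ of $\operatorname{im}A$. Subtracting combinations of the columns of $\Pi A_I$ and changing the basis, we arrange that $Y=A_\partial Y_0+O(K\eta)$, where $Y_0$ has orthonormal columns. The singular values of $Z$ lie in $[1/K,K]$, and $Z$ is within $K\eta$ of $Z^0=[A_I\mid A_\partial Y_0]$.

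Let $U\subseteq X$ contain all or none of the hosts of each live test. Let $R$ be a set of $\rho$ points that agrees with $S$ in the cells of $U$ and otherwise lies in $\Omega_{X\setminus U}$. We normalize the submatrix $Z_R$ by one operation for each sensor in $U$.

For a row sensor, \eqref{eq:probe} gives
\[
\sum_{x\in Q}u_xa_x-\tau\sum_{i=1}^s\gamma_1\dotsm\gamma_{i-1}(e_{y_i}-\gamma_ie_{y_{i+1}})=\lambda e_{y_{s+1}}.
\]
Replace the row $x_*$ by this combination of rows, divided by $\lambda$. The new row is the row of a point of type $e_{y_{s+1}}$ plus $\hat u^TZ/\lambda$, where $\hat u=u+O(\tau)$ is a check.

For a column sensor with threshold $\lambda'$, put
\[
\hat\xi=\xi+\tau\bigl(e_{y_1'}+\gamma_1e_{y_2'}+\dots+\gamma_1\dotsm\gamma_se_{y_{s+1}'}\bigr).
\]
This vector is orthogonal to the points of its test. On the other points of $R$ it takes the same values as $\lambda'e_{y_{s+1}'}$. Replace the column $w$ by $\Pi A_I\hat\xi/\lambda'$.

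Let $N$ be the resulting matrix, and let $N^0$ come from $Z^0_R$ by the same operations. The entries of $N^0$ are $O(K)$, and
\begin{equation}\label{eq:norm}
\det Z_R=\pm\Lambda\det N,
\end{equation}
where $\Lambda$ is the product of the thresholds and the sign does not depend on the chains. The quantities $\eta$, $\eta^2/|\lambda|$, $\tau\eta/|\lambda|$ and $\tau\eta^2/|\lambda\lambda'|$ are all at most $t^{4D}$. So, up to $O(Kt^{4D})$, the matrix $N-N^0$ is a sum of one \emph{term} for each signal in $U$:
\begin{itemize}
\item the row $u^TY/\lambda$, placed in the columns of $Y$, for a row sensor;
\item the column $-(1-\Pi)A_I\xi/\lambda'$ for a column sensor, where in a normalized row we read the entry of the point of type $e_{y_{s+1}}$;
\item the single entry $u^T\Pi A_I\xi/(\lambda\lambda')$ for a pair.
\end{itemize}
The norm of each term is at most $K$ times the strength of its signal.

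\begin{lemma}\label{lem:lead}
Suppose that the points of $R$ outside $U$ are ordinary. If all signals in $U$ have strength at most $t^{1/3}$, then
\[
\det N=\kappa\det F_B+O(Kt^{1/3}).
\]
If the same holds except for one signal of strength $\theta\in[t^{-1/10},2t^{-1/10}]$, and $\chi$ is the sign of the product of its thresholds, then
\[
\det N=\chi\theta\kappa\det F_B+O(K).
\]
In each case $F$ is a network on $U$ with the points of $R$ outside $U$ as additional rows, and $1/K\leq|\kappa|\leq K$. The number $\kappa$, the space $B$ and the grounded outlets do not depend on the signs in the chains or on the entries of $F$.
\end{lemma}
\begin{proof}
In $N^0$, the rows of a column sensor are supported on $y_1',\dots,y_{s+1}'$, where they form a unitriangular block. The columns reserved by a row sensor are supported on its rows other than $x_*$, where they form a block of determinant $\pm1$. Remove these blocks. The normalized column now takes the place of the column of its outlet. The normalized row is a unit vector, and expanding along it grounds its outlet. Thus $\det N^0=\pm\det F_B$ with $B=\operatorname{im}Y_0$, which proves the first claim.

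For the second claim, expand $\det N$ linearly in the large term. In its cofactors we may replace $N$ by $N^0$, at a cost of $O(K\theta t^{1/3})$. If the term is an entry, its cofactor is the same network with the outlet of the row sensor no longer grounded and the outlet of the column sensor grounded. If the term is a row, it is a functional on $\operatorname{im}Y_0$ of norm between $\theta/K$ and $K\theta$. Then its outlet is no longer grounded, and $B$ is the kernel of this functional.

Suppose that the term is a column. The unit vector along $(1-\Pi)A_I\xi$ is within $K\eta^2/|\lambda'|$ of a vector $A_I\xi_1+A_\partial\xi_2$. As it is orthogonal to $C$, the distance from $\xi_2$ to $\operatorname{im}Y_0$ is at least $1/K$. On the rows of $N^0$, the vector $A_I\xi_1$ is a combination of the other columns up to $O(K\lambda')$, and so it may be dropped. The vector $A_\partial\xi_2$ vanishes on the rows of the column sensors, so the same blocks can be removed. Then the outlet is grounded, and $B=\operatorname{im}Y_0+\R\xi_2$.
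\end{proof}

The next lemma is what allows us to iterate: deleting the cells of a strong signal leaves no strong signal behind.

\begin{lemma}\label{lem:delete}
Let a state be $(\tau/t^2)$-exact. Suppose that all signals have strength at most $t^{1/2}$, except possibly one with strength in $[t^{-1/10},2t^{-1/10}]$. Let $X'\subseteq X$ be a clean set containing no host of the exceptional signal. Then the state with $X'$ in place of $X$ is $\eta$-exact, and all its signals have strength at most $t^{1/3}$.
\end{lemma}
\begin{proof}
Put $U=X\setminus X'$, so that $|U|<0.4m$. The coordinates of the Pl\"ucker vector $\omega$ of the new space are the determinants \eqref{eq:norm}. Consider the network on $U$ given by Lemma~\ref{lem:lead}. By Lemma~\ref{lem:net}(a) its rows are independent on $I'$. By Lemma~\ref{lem:net}(b), these rows and the ordinary points of $X'$ together have full column rank. By integrality, we can add such points greedily so that $|\det F_B|\geq1/K$. Hence $|\omega|\geq|\Lambda|/K$.

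Let $u$ be a check of $X'$, and let $\xi$ be supported on the inner variables of $X'$. Write $a$ for the restriction of $A_I\xi$ to $\Omega_{X'}$, and $\iota_u$ for the interior product. The new errors satisfy
\[
\err'(u)=\frac{|\iota_u\omega|}{|\omega|},\qquad\err'(\xi)=\frac{|a\wedge\omega|}{|\omega|},\qquad\err'(u,\xi)\leq\frac{|\iota_u(a\wedge\omega)|}{|\omega|}.
\]
The vector $A_I\xi$ vanishes on the sampled points in $U$. So the coordinates of the numerators are minors of $Z$ bordered by the row $u^TZ$, by the column $(1-\Pi)A_I\xi$, or by both. The corner entry has modulus $\err(u,\xi)$. Normalize as before. The extra row and column then have norms at most $K\bar e(u)$ and $K\bar e(\xi)$, where
\[
\bar e(u)=\err(u)+\max_{\xi_0}\frac{\err(u,\xi_0)}{|\lambda_0|}+t^{18D}|u|,
\]
the maximum is over the column sensors in $U$, with vectors $\xi_0$ and thresholds $\lambda_0$, and $\bar e(\xi)$ is defined symmetrically. The rest of the matrix has at most one large row or column, so its minors are at most $Kt^{-1/10}$. Therefore
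\begin{gather*}
\err'(u)\leq Kt^{-1/10}\bar e(u),\qquad\err'(\xi)\leq Kt^{-1/10}\bar e(\xi),\\
\err'(u,\xi)\leq Kt^{-1/10}\bigl(\err(u,\xi)+\bar e(u)\bar e(\xi)\bigr).
\end{gather*}
For unit vectors we have $\bar e\leq Kt^{9D-4}$, which gives $\eta$-exactness. For a surviving sensor with threshold $\lambda$ we have $\bar e\leq3t^{1/2}|\lambda|$, which gives the bound on the strengths.
\end{proof}

\paragraph{The process.}
For a usable outcome, start from the initial state and repeat the following \emph{phase} until $X$ is empty. Break all ties by fixed orders.
\begin{enumerate}
\item Rescale by Lemma~\ref{lem:rescale}. Then advance time until $\Pi$ has moved by $\eta^3$ in norm or the motion ends. Repeat this until a monitor fails or some signal has strength at least $t^{-1/10}$.
\item If there is such a signal, select one. If some signal that is not selected has strength above $t^{1/2}$, \emph{abort} the process. Otherwise the selected signal, if any, \emph{fires}: delete the hosts of its tests and apply (D1)--(D3).
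\item While some monitor fails, delete the hosts of its shapes and apply (D1)--(D3). Each such step is an \emph{inspection}.
\end{enumerate}
After each advance the state is $(\tau/t^2)$-exact, and no strength has changed by more than $t^D$. So strengths never exceed $2t^{-1/10}$. Lemma~\ref{lem:delete} applies to each state in Step~3 directly from the state at the end of Step~1. Thus all states are $\eta$-exact, and each phase starts with all monitors holding and all strengths at most $t^{1/3}$. There are at most $m$ phases.

We shall repeatedly use the following observation. The process does not look at the sample in a live plain cell. Of a live test it sees only the shape and the exponents, and these matter only through (D3) and through the strengths in Steps~1 and~2.

\begin{lemma}\label{lem:end}
After finitely many steps, the process aborts or deletes all cells.
\end{lemma}
\begin{proof}
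No state at the end of the motion is $\eta$-exact. Indeed, the weights of ordinary points are positive. As $\Omega$ is typical, the vector $\Pi A_I\sum_{g\in X}(e_{v_g}-e_{v_g'})$ would give an affine function with at least $2\Delta|X|>d$ sign changes along the moment curve.

It remains to rule out infinitely many advances in one phase. By uniform continuity, it is enough to show that the ratios of the weights on $\Omega_X$ stay bounded. If they do not, then along a subsequence there is a nonempty proper subset $V\subset\Omega_X$ whose weights become infinitely larger in modulus than all the others. The unweighted spaces form a compact family in which any $\rho-1$ coordinates are independent and any $\rho+1$ coordinates determine a vector.

If $|V|<\rho$, then $C$ contains vectors tending to $1_x$ for $x\in V$. This is impossible, since another point has the same row of $A$ as $x$. If $|V|>\rho$, then the unit vectors of $C$ tend to zero outside $V$. This is impossible, since every point has a private coordinate equal to $1$. If $|V|=\rho$, choose ordinary points $x,x'\notin V$ with distinct private parts $e_v,e_{v'}$. The unit vectors of $C$ that vanish at $x$ tend to zero at $x'$. A combination of $\Pi A_Ie_v$ and $\Pi A_Ie_{v'}$ contradicts this.
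\end{proof}

\begin{lemma}\label{lem:abort}
The process aborts with probability $O(m^{-15})$.
\end{lemma}
\begin{proof}
Condition on everything except the chains of the present tests. The exponents are then independent, and each takes any given value with probability $O(1/D)$. Write $j(e)$ for the sum of the exponents in a signal $e$. There are $O(m^4)$ choices for the signal $e'$ that causes the abort and for the selected signal $e\neq e'$, if there is one. Fix such a choice, and fix the chains of all sensors outside $e\cup e'$.

Run a reference process that ignores every signal containing a sensor of $e\cup e'$, and that stops when one of these sensors is deleted. It does not depend on the remaining chains, and it agrees with the true process up to the abort. If no signal is selected, the abort occurs at the end of Step~1 in one of its at most $m$ phases. Otherwise it occurs at the first moment when $e$ has strength at least $t^{-1/10}$, and this moment is determined by $j(e)$. At any given moment, at most one value of $j(e')$ puts the strength of $e'$ in $(t^{1/2},2t^{-1/10}]$. The linear forms $j(e)$ and $j(e')$ are independent. So the two cases have probabilities $O(m/D)$ and $O(1/D)$.
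\end{proof}

\paragraph{Main proof.}
Let $\Phi$ be the number of firings, with $\Phi=0$ for outcomes that are not usable. Proposition~\ref{prop:main} follows from the next two lemmas.

\begin{lemma}\label{lem:flip}
The expected number of orientation changes of $S$ is at least $\frac13\E\Phi$.
\end{lemma}
\begin{proof}
Take an outcome in which a signal fires in the $i$-th phase, and consider the first sensor of that signal. Vary the regular samples in the plain cells that are live during this phase, keeping their private parts. Vary also the last point of the chain of that sensor, keeping $|\gamma_s|$. This does not affect the process up to the firing. So the event that the $i$-th phase has a firing splits into classes of outcomes related in this way. Condition on one class.

Apply Lemma~\ref{lem:lead} with $U=X$ and $R=S$, at the start of the phase and at the end of Step~1. By Lemma~\ref{lem:net}(c), with probability at least $0.98$ over the plain cells, both networks have determinant at least $1/K$ in modulus. Suppose that this happens. Let $S^+$ and $S^-$ be any two samples that differ only in the last point of the chain, with opposite signs of $\gamma_s$. By \eqref{eq:norm}, the determinants of $Z_{S^+}$ and $Z_{S^-}$ have opposite signs at the start, because $\Lambda$ changes sign. They have equal signs at the end, because $\chi$ changes sign too. Hence one of $S^+,S^-$ changes orientation during the phase.

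As this holds for every such pair, there is a sign of $\gamma_s$ for which every choice changes orientation. Each sign has probability $\frac12+o(1)$. Different phases occupy non-overlapping time intervals, so we may sum over $i$.
\end{proof}

\begin{lemma}\label{lem:many}
We have $\E\Phi\geq m/L^{O(1)}$.
\end{lemma}
\begin{proof}
Consider a favorable outcome on which the process does not abort. Every deleted cell is bad, or is deleted by (D1) or (D2), or is one of the at most $10$ hosts in an inspection. By Lemmas~\ref{lem:prune}(b) and~\ref{lem:end}, there are at least $\delta^cm/25$ inspections whose hosts are all plain.

Let $\Sigma$ consist of one shape, or of two shapes with disjoint hosts. Let $E_\Sigma$ be the event that tests of these shapes are present and that some signal involving each of these tests fires. Given a favorable outcome in which the hosts of $\Sigma$ are plain, \emph{insert} $\Sigma$ by resampling the points and labels in the hosts, conditionally on the same sample sizes and on the presence of the tests. The new outcome is usable. Let $\phi_\Sigma$ be the probability that it aborts or lies in $E_\Sigma$. For all other outcomes put $\phi_\Sigma=0$. By \eqref{eq:p},
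\[
\E\phi_\Sigma\leq p^{-2}\bigl(\Pr[E_\Sigma]+\Pr[\text{abort}]\bigr).
\]
Each firing accounts for at most three events $E_\Sigma$, and there are at most $m^4$ sets $\Sigma$. By Lemma~\ref{lem:abort},
\begin{equation}\label{eq:charge}
\sum_\Sigma\E\phi_\Sigma\leq p^{-2}\bigl(3\,\E\Phi+O(m^{-11})\bigr).
\end{equation}

Now take an inspection with plain hosts, and insert the shapes of its monitor. They are available at the inspection, and hence at all earlier moments. So the new process agrees with the old one until it aborts or a signal involving an inserted test fires. One of these must happen before the inspection, since otherwise some signal would have strength at least $1/t$.

If there is one shape $\pi$, this gives $\phi_{\{\pi\}}=1$. Suppose that there are two, $\pi$ and $\pi'$. If the first such firing involves only the test of shape $\pi$, then it also occurs when that test alone is inserted, and likewise for $\pi'$. Therefore
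\[
\phi_{\{\pi\}}+\phi_{\{\pi'\}}+\phi_{\{\pi,\pi'\}}\geq1.
\]
No shape takes part in two inspections. So $\sum_\Sigma\phi_\Sigma\geq\delta^cm/25$ with probability at least $\frac12-o(1)$. Comparing this with \eqref{eq:charge} and recalling that $p=L^{-O(1)}$ completes the proof.
\end{proof}

\end{document}
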